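\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Hol}{\mathscr{H}}
\newcommand{\db}{\partial_{\bar z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Transitive weighted composition operators]{Transitive weighted composition operators: the run-away property and kernels of elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a topologically transitive weighted composition operator on a point-separating space of continuous functions has a run-away symbol whenever the underlying locally compact space is locally connected. Without local connectedness this fails, even for sheaves of Fr\'echet spaces. This settles a problem of Kalmes. As an application we characterize the hypercyclic weighted composition operators on the kernel of any elliptic differential operator with constant coefficients, on any open subset of $\R^d$, $d\geq 2$, and without restrictions on the size of the weight. All of them are mixing, which answers a second question of Kalmes.
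\end{abstract}

\maketitle

\section{Introduction}

An operator $T$ on a locally convex space is called transitive if, for all non-empty open sets $U$ and $V$, there is $m\in\N$ with $T^m(U)\cap V\neq\emptyset$. It is mixing if this holds for all large $m$, and weakly mixing if $T\oplus T$ is transitive. On separable Fr\'echet spaces transitivity is the same as hypercyclicity, the existence of a dense orbit. For a weighted composition operator $C_{w,\psi}f=w\cdot(f\circ\psi)$ these properties are tied to the behaviour of the symbol $\psi:X\to X$. One calls $\psi$ run-away if every compact $K\subseteq X$ is disjoint from $\psi^m(K)$ for some $m\in\N$, and strong run-away if this is so for all large $m$.

For holomorphic functions on planar domains, hypercyclicity was characterized by Grosse-Erdmann and Mortini \cite{GM} for $w=1$. After work of Yousefi and Rezaei \cite{YR} and B\`es \cite{Bes}, general weights were treated by Goli\'nski and Przestacki \cite{GP}, who found that suitable weights give hypercyclic operators on the punctured disc and the punctured plane. Przestacki \cite{Prz} dealt with smooth functions. Recent results on the unit disc and on spaces of all continuous functions are in \cite{CO} and \cite{Jav}.

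Kalmes \cite{Kal} gave a common framework in terms of sheaves of functions. His main abstract result \cite[Theorem 3.9]{Kal} derives the run-away property from transitivity only if $|w|\leq1$, or the operator is weakly mixing, or the function space is dense in the continuous functions. His characterization for kernels of elliptic operators \cite[Theorem 6.2]{Kal} assumes that $X$ is homeomorphic to $\R^d$ and that the operator acts locally. It contains a density condition, and it covers hypercyclicity only for $|w|\leq 1$. In \cite[Problem 6.9]{Kal} he asks whether transitivity alone implies the run-away property, and whether eigenspaces of the Laplace operator carry hypercyclic weighted composition operators which are not mixing.

We answer both questions. After fixing the setting in section \ref{setting}, we prove in section \ref{positive} that the first answer is yes on locally connected spaces, in particular on all manifolds (Theorem \ref{runaway}). In section \ref{negative} we show that in general it is no (Theorem \ref{example}). The example consists of complex-valued functions; we do not decide whether there is a real-valued one. Its starting point is the idea of Bayart and Matheron \cite{BM} to obstruct weak mixing by a continuous bilinear form $(p,q)\mapsto\varphi(pq)$, which followed the example of De la Rosa and Read \cite{DR}.

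In section \ref{elliptic} we remove all the restrictions listed above from the theorem on elliptic kernels (Theorem \ref{main} and Corollary \ref{open}). Hypercyclicity always implies mixing, and the phenomenon found in \cite{GP} at punctures occurs precisely for polynomials in the Cauchy-Riemann operator. For the Cauchy-Riemann operator itself the characterization of hypercyclicity is due to \cite{GP}.

For standard facts from linear dynamics we refer to \cite{GEP}, and for differential operators to \cite{Hor}.

\section{Function spaces defined by local properties}\label{setting}

Let $\K\in\{\R,\C\}$, let $\Omega$ be a locally compact, $\sigma$-compact, non-compact Hausdorff space, and let $\F$ be a sheaf of vector spaces of continuous $\K$-valued functions on $\Omega$. The standing conditions of \cite{Kal} are the following.
\begin{itemize}
\item[$(\F1)$] Each $\F(X)$ is a webbed, ultrabornological Hausdorff locally convex space with continuous point evaluations. It is the topological projective limit of the $\F(X_n)$ for every open, relatively compact exhaustion $(X_n)$ of $X$.
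\item[$(\F2)$] On each compact subset of $\Omega$ some $f\in\F(\Omega)$ has no zeros.
\item[$(\F3)$] If $x\neq y$, then $f(x)=0$ and $f(y)=1$ for some $f\in\F(\Omega)$.
\end{itemize}
Condition $(\F1)$ holds for sheaves of Fr\'echet spaces with continuous point evaluations, and it implies that the topology of $\F(X)$ is finer than the compact-open topology \cite[Remark 2.2]{Kal}. Weights and symbols are always continuous. $C_{w,\psi}$ \emph{acts locally} on $\F(X)$ if $w\cdot(f\circ\psi)\in\F(\psi^{-1}(Y))$ whenever $Y\subseteq X$ is open and $f\in\F(Y)$. We put $w_m=\prod_{j=0}^{m-1}w\circ\psi^j$, so that $C_{w,\psi}^m=C_{w_m,\psi^m}$.

There are no transitive operators on non-zero finite-dimensional spaces. Hence the transpose of a transitive operator has no non-zero finite-dimensional invariant subspace.

\section{Transitivity on locally connected spaces}\label{positive}

The result of this section needs neither a sheaf nor $(\F2)$.

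\begin{theorem}\label{runaway}
Let $X$ be a locally compact, locally connected Hausdorff space. Let $E$ be a subspace of $C(X)$, with the compact-open topology, on which the point evaluations are non-zero and pairwise linearly independent. If $T=C_{w,\psi}$ maps $E$ into $E$ and is transitive on $E$, then $\psi$ is run-away.
\end{theorem}

For $f\in E$ we write $J_Nf(x)=(f(x),Tf(x),\dots,T^Nf(x))\in\K^{N+1}$. Then
\begin{equation}\label{jets}
J_N(T^mf)(x)=w_m(x)\,J_Nf(\psi^m(x)).
\end{equation}

\begin{proposition}\label{prep}
Under the hypotheses of Theorem \ref{runaway} the following hold.
\begin{itemize}
\item[i)] For all $x$ and $N$ the map $E\to\K^{N+1}$, $f\mapsto J_Nf(x)$, is surjective.
\item[ii)] Let $A,B,L\subseteq X$ be compact with $A\cap B=\emptyset$. For an open and dense set of $f\in E$ there is $N$ such that $J_Nf$ has no zeros in $L$ and $J_Nf(x)$, $J_Nf(y)$ are linearly independent for all $x\in A$, $y\in B$.
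\end{itemize}
\end{proposition}

\begin{proof}
If the functionals $\delta_x\circ T^j$, $j\geq0$, were linearly dependent, they would span a non-zero finite-dimensional invariant subspace of the transpose. This proves i).

The set of $f$ described in ii) is open. By compactness there are $h_1,\dots,h_r\in E$ such that the vector function $(h_1,\dots,h_r)$ has the two properties required of $J_Nf$. This persists when each $h_k$ varies in a suitable open neighborhood $H_k$. By transitivity $\bigcap_{k\leq r}\bigcup_jT^{-j}(H_k)$ is dense, and its elements are as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{runaway}]
Let $K\neq\emptyset$ be compact and let $L$ be a compact neighborhood of $K$.

\emph{Step 1.} We find a non-empty open $U\subseteq E$ and non-empty open sets $V_1,\dots,V_n\subseteq L$ covering $K$ such that
\begin{equation}\label{trap}
T^m(U)\cap U\neq\emptyset\ \text{ and }\ \psi^m(V_i)\cap K\neq\emptyset\quad\Longrightarrow\quad\psi^m(V_i)\subseteq L.
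\end{equation}
Choose $f_0$ and $N_0$ by Proposition \ref{prep} ii) with $A=K$ and $B=\partial L$. Let $\rho$ be a metric on the projective space of $\K^{N_0+1}$, and let $\pi_f(x)$ be the class of $J_{N_0}f(x)$. There is $\eta>0$ with $\rho(\pi_{f_0}(y),\pi_{f_0}(y'))\geq5\eta$ for $y\in K$, $y'\in\partial L$. Let $U$ consist of those $f$ for which $J_{N_0}f\neq0$ and $\rho(\pi_f,\pi_{f_0})<\eta$ everywhere on $L$. By local connectedness we can cover $K$ by finitely many connected open sets $V_i\subseteq L$ such that $\pi_{f_0}(V_i)$ has diameter less than $\eta$.

Suppose that \eqref{trap} fails, and let $f,T^mf\in U$. As $\psi^m(V_i)$ is connected, there are $x,x'\in V_i$ with $\psi^m(x)\in K$ and $\psi^m(x')\in\partial L$. By \eqref{jets} we have $\pi_f(\psi^m(x))=\pi_{T^mf}(x)$, so $\rho(\pi_{f_0}(\psi^m(x)),\pi_{f_0}(x))<2\eta$. The same holds for $x'$. Thus $\rho(\pi_{f_0}(\psi^m(x)),\pi_{f_0}(\psi^m(x')))<5\eta$, a contradiction.

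\emph{Step 2.} Pick $x_i\in V_i$. By Proposition \ref{prep} ii) there are $f\in U$ and $N\geq N_0$ such that for every $i$ the non-empty compact set
$$L_i=\{y\in L;\ J_Nf(y)\in\K\, J_Nf(x_i)\}$$
is contained in $V_i$. Put $M=n(N+2)$, and let $y_i\in L_i$ maximize the quotient of euclidean norms $|J_Mf(y)|/|J_Nf(y)|$ on $L_i$. The subspace
$$H=\{h\in E;\ J_Nh(y_i)=0\text{ and }J_Mh(y_i)\perp J_Mf(y_i)\text{ for all }i\}$$
has codimension at most $M$. By Proposition \ref{prep} i) it lies in none of the subspaces $\{h;\,J_Mh(y_i)=0\}$, hence not in their union. So there is $h\in H$ with $J_Mh(y_i)\neq0$ for all $i$, and after scaling $g=f+h\in U$.

We claim that $J_Mg(y_i)$ and $J_Mf(y)$ are linearly independent for all $i$ and all $y\in L$. Otherwise $J_Mg(y_i)=cJ_Mf(y)$ for some $c$. The first $N+1$ coordinates give $J_Nf(y_i)=cJ_Nf(y)$, so $c\neq0$ and $y\in L_i$. By orthogonality,
$$\frac{|J_Mf(y)|}{|J_Nf(y)|}=\frac{|J_Mf(y_i)+J_Mh(y_i)|}{|J_Nf(y_i)|}>\frac{|J_Mf(y_i)|}{|J_Nf(y_i)|},$$
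contrary to the choice of $y_i$.

As $L$ is compact, the independence persists for all pairs near $(f,g)$. By transitivity it holds for some pair $(\tilde f,T^m\tilde f)\in U\times U$. Now \eqref{jets} shows $\psi^m(y_i)\notin L$ for every $i$. By \eqref{trap} no $\psi^m(V_i)$ meets $K$, and so $\psi^m(K)\cap K=\emptyset$.
\end{proof}

\begin{corollary}\label{sheaves}
Let $\F$ satisfy $(\F1)$--$(\F3)$ and let $X\subseteq\Omega$ be open and locally connected. If $C_{w,\psi}$ is transitive on $\F(X)$, then $w$ has no zeros and $\psi$ is injective and run-away. For such $X$ all implications of \cite[Theorem 3.9]{Kal} hold without the additional assumptions on $w$ or $\F$.
\end{corollary}

\begin{proof}
Transitivity passes to the compact-open topology, so Theorem \ref{runaway} applies. The other necessary conditions are \cite[Propositions 3.4 and 3.8]{Kal}.
\end{proof}

\section{A hypercyclic operator whose symbol is not run-away}\label{negative}

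In this section we show that local connectedness cannot be omitted.

\begin{theorem}\label{example}
There are a connected, second countable, locally compact, non-compact Hausdorff space $\Omega$, a sheaf $\F$ of Fr\'echet spaces of complex functions on $\Omega$ satisfying $(\F1)$--$(\F3)$, a weight $w$, and a homeomorphism $\psi$ of $\Omega$ such that $C_{w,\psi}$ acts locally and is hypercyclic on $\F(\Omega)$, while $\psi$ is not run-away.
\end{theorem}

The points of $\Omega$ will be normalized entire functions, and $\psi$ will be a translation. For $F\in\Hol(\C)$ put $|F|_R=\max_{|z|\leq R}|F(z)|$. Let $\mathcal A$ be the convolution algebra of finitely supported measures on $\C$. For $p=\sum c_j\delta_{z_j}\in\mathcal A$ we write
$$pF=\sum c_jF(\cdot+z_j),\qquad\langle p,F\rangle=(pF)(0),\qquad|p|=\sum|c_j|.$$
Let $(p_k)_{k\geq1}$ list each measure with all $c_j,z_j\in\Q+i\Q$ infinitely often, in such a way that $p_k$ is supported in $\{|z|\leq k\}$. Put
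$$n_k=100^k,\qquad r_k=\delta_{n_k}-p_k.$$
We call $F\neq0$ \emph{admissible} if $r_kF\to0$ in $\Hol(\C)$.

\begin{proposition}\label{admissible}
Let $F$ be admissible. For all $s\in\R$ and $j\geq0$ the vectors $(F^{(l)}(s),\dots,F^{(l+j)}(s))$, $l\geq0$, span $\C^{j+1}$. Moreover, $\{(F(n),F'(n));\,n\in\N\}$ is dense in $\C^2$.
\end{proposition}

\begin{proof}
The closure of $\{F(\cdot+n);\,n\in\N\}$ contains every $p_kF$, so it is the closed span $V$ of all translates of $F$. Since $V$ carries a hypercyclic operator, it is infinite-dimensional. Hence $F$ solves no non-trivial homogeneous linear differential equation with constant coefficients. By the identity theorem this is the first assertion. As $V$ contains all derivatives of $F$, the map $V\to\C^2$, $G\mapsto(G(0),G'(0))$, is onto, and the second assertion follows.
\end{proof}

\begin{proposition}\label{returns}
There is a compact set $\mathcal K\subseteq\Hol(\C)\setminus\{0\}$ with $|r_kF|_k\leq2^{1-k}$ for all $F\in\mathcal K$ and $k\in\N$, such that for every $m\in\N$ there are $F_m,G_m\in\mathcal K$ and $s_m>0$ with $G_m=s_mF_m(\cdot+m)$.
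\end{proposition}

\begin{proof}
We first construct an entire function $\varphi$ with $|\varphi(0)|>1$ and
\begin{equation}\label{phi}
|r_k\varphi|_{2k}<4^{-k},\qquad|r_lr_k\varphi|_{2k}<4^{-k}\qquad(1\leq l\leq k).
\end{equation}
Let $\varphi_0=2$. By Runge's theorem choose an entire $\varphi_k$ which, on the three disjoint discs $|z-jn_k|\leq n_k/3$, $j=0,1,2$, is close to $(p_k^j\varphi_{k-1})(z-jn_k)$. If equality held, $r_k\varphi_k$ would vanish for $|z|\leq n_k/4$, and $r_lr_k\varphi_k$ would vanish for $|z|\leq2k$ and all $l\leq k$. So $\varphi_k$ satisfies the $k$-th set of inequalities if the error is small. These inequalities are strict and involve only $|z|\leq3n_k$. If the errors decrease fast enough, $\varphi=\lim\varphi_k$ is as required.

Choose an increasing $M:[0,\infty)\to[1,\infty)$ with $M(t)\geq|\varphi|_{2t}$, and $M(t)\geq2^k|r_k\varphi|_{2t}$ for $k<t$. Put
$$\mathcal B=\{\delta_z/M(|z|);\ z\in\C\}\cup\{2^k\delta_zr_k;\ k\in\N,\ |z|\leq k\}.$$
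By \eqref{phi} and the choice of $M$ we have $|\langle bb',\varphi\rangle|\leq1$ for $b,b'\in\mathcal B$. The set
$$\mathcal C=\{F\in\Hol(\C);\ |\langle b,F\rangle|\leq1\text{ for all }b\in\mathcal B\}$$
is absolutely convex and compact. Define a seminorm on $\mathcal A$ by $\|p\|=\max_{F\in\mathcal C}|\langle p,F\rangle|$. By the bipolar theorem, each linear functional dominated by $\|\cdot\|$ is given by an element of $\mathcal C$. For $b\in\mathcal B$ we have $b\varphi\in\mathcal C$, so $|\langle b,q\varphi\rangle|\leq\|q\|$ for all $q\in\mathcal A$. Thus $q\varphi\in\|q\|\mathcal C$, and
\begin{equation}\label{bilinear}
|\langle pq,\varphi\rangle|\leq\|p\|\,\|q\|\qquad(p,q\in\mathcal A).
\end{equation}
Hence there is $\varepsilon>0$ such that $|\langle pq,\varphi\rangle|\geq\varepsilon^2$ for all $p,q$ in $U=\{p;\,\|p-\delta_0\|<\varepsilon\}$.

Fix $m$, and let $\alpha=\inf_{p\in U}\|\delta_mp\|$ and $\beta=\inf_{q\in U}\|\delta_{-m}q\|$. Then $\alpha\beta\geq\varepsilon^2$ by \eqref{bilinear}. For $s_m=\varepsilon/\alpha$ we have $s_m\alpha=\varepsilon$ and $\beta/s_m\geq\varepsilon$. So the graph $\{(p,s_m\delta_mp);\,p\in\mathcal A\}$ has distance at least $\varepsilon$ from both $(\delta_0,0)$ and $(0,\delta_0)$ in the maximum seminorm. The Hahn-Banach theorem gives functionals $\Lambda_1,\Lambda_2$ of norm at most $1$ which vanish on the graph, with $|\Lambda_1(\delta_0,0)|\geq\varepsilon$ and $|\Lambda_2(0,\delta_0)|\geq\varepsilon$. One of $\Lambda_1,\Lambda_2,\Lambda_1+\Lambda_2$ has modulus at least $\varepsilon/2$ at both points. Write it as $(p,q)\mapsto\langle p,G_m\rangle-\langle q,F_m\rangle$ with $F_m,G_m\in2\mathcal C$. Vanishing on the graph means $G_m=s_mF_m(\cdot+m)$. So we can take $\mathcal K=\{F\in2\mathcal C;\,|F(0)|\geq\varepsilon/2\}$.
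\end{proof}

Call an entire function $F$ \emph{generic} if it has no real zeros and if at every $s\in\R$ with $\re(F'/F)(s)=0$ the following hold: $\re(F'/F)'(s)\neq0$, and the numbers
$$\im(F'/F)(s),\quad\re(F^{(j)}/F)(s),\quad\im(F^{(j)}/F)(s)\qquad(j\geq2)$$
are irrational. The non-generic functions form a countable union of closed sets $N_i$, $i\in\N$, each of the form
$$\{F;\ (F(s),\dots,F^{(j)}(s))\in S\text{ for some }s\in[-R,R]\}.$$
Here $S\subseteq\C^{j+1}$ is closed and is the union of $\{z_0=0\}$ and a real submanifold of codimension two. We number the sets so that $R\leq i$. The set
$$Y=\{F\in\Hol(\C);\ F\text{ generic},\ F(0)=1\}$$
is a $G_\delta$-set, and we fix a complete metric on it. It carries the continuous flow $\tau_sF=F(\cdot+s)/F(s)$, $s\in\R$.

\begin{proposition}\label{orbit}
There are an admissible $H\in Y$ and a compact $K\subseteq Y$ such that $\sup_{F\in K}|r_kF|_{k-1}\to0$ and $\tau_{5n_m}H,\ \tau_{5n_m+m}H\in K$ for all $m\in\N$.
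\end{proposition}

\begin{proof}
Fix $N_i$, with data $j,R,S$. Let $(F_t)_{t\in\C^n}$ be an affine family such that $t\mapsto(F_t(s),\dots,F_t^{(j)}(s))$ is onto for each $s\in[-R,R]$. Then $\{t;\,F_t\in N_i\}$ is a null set, because it lies in the projection of two submanifolds of codimension two of $\R\times\C^n$. Perturbing by polynomials, we see in particular that $N_i$ is nowhere dense.

Consider the random operator $Q=\sum_{l\geq0}t_l(d/dz)^l$, where the $t_l$ are independent and uniformly distributed in the discs $|t_l|\leq2^{-l}/l!$. It commutes with translations, and $|QF|_R\leq2|F|_{R+1}$. Let $F\in\mathcal K$. By Proposition \ref{admissible} and the compactness of $[-R,R]$, the above observation applies to the first $n$ coefficients for large $n$, the others being fixed. Thus $\mathbb P(QF\in N_i)=0$.

Fix a metric on $\Hol(\C)$. The functions $F\mapsto\mathbb P(\dist(QF,N_i)\leq\eta)$ on $\mathcal K$ are upper semicontinuous and decrease to $0$ as $\eta\downarrow0$. By Dini's theorem they are at most $2^{-i-2}$ for some $\eta=\eta_i>0$. The set $\mathcal K_1$ of all $QF$ with $F\in\mathcal K$ and $\dist(QF,N_i)\geq\eta_i$ for all $i$ is compact and consists of generic functions. For every $m$ both $QF_m$ and $QG_m$ lie in $\mathcal K_1$ with probability at least $1/2$. So we may assume $F_m,G_m\in\mathcal K_1$. Note that $|r_kF|_{k-1}\leq2^{2-k}$ on $\mathcal K_1$.

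Choose $\varepsilon_k>0$ with $\varepsilon_k(1+\max_{m\leq k}s_m)\max_{l\leq k}|r_l|\leq2^{-k}$. There is an entire $H$ such that for all $k$
\begin{equation}\label{H}
|r_kH|_{n_k/4}<\varepsilon_k,\qquad|H(\cdot+5n_k)-F_k|_{2n_k}<\varepsilon_k,\qquad H\notin N_k.
\end{equation}
Indeed, start with $H_0=0$, and let $H_k\notin N_k$ be close to $H_{k-1}(z)$ on $|z|\leq n_k/3$, to $(p_kH_{k-1})(z-n_k)$ on $|z-n_k|\leq n_k/3$, and to $F_k(z-5n_k)$ on $|z-5n_k|\leq2n_k$. The $k$-th conditions are open with respect to $|\cdot|_{7n_k}$, so they pass to $H=\lim H_k$ if the errors decrease fast enough.

Put $\tilde F_m=H(\cdot+5n_m)$ and $\tilde G_m=s_mH(\cdot+5n_m+m)$. These functions are generic, and $\tilde F_m-F_m\to0$ and $\tilde G_m-G_m\to0$. So together with $\mathcal K_1$ they form a compact set. On this set $|r_kF|_{k-1}\leq2^{3-k}$. For $\tilde F_m$ and $\tilde G_m$ this follows from the second inequality in \eqref{H}, with index $m$, if $k\leq m$, and from the first one if $k>m$. It remains to divide $H$ and all members of this compact set by their values at $0$.
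\end{proof}

Let $u(F)=\re F'(0)$, so that $u(\tau_sF)=\re(F'/F)(s)$, and put
$$\Sigma=\{F\in Y;\ u(F)=0\},\qquad\mathcal G=\{(F,s)\in\Sigma\times\R;\ \tau_sF\in\Sigma\}.$$
The closed set $\Sigma$ is zero-dimensional. To see this, use the norms
$$\sum a_jz^j\mapsto\max_jR^j\max(|\re a_j|,|\im a_j|),\qquad R\in\N.$$
By genericity, $\Sigma$ misses every sphere of positive rational radius about a polynomial over $\Q+i\Q$ with $a_0=1$ and $\re a_1=0$.

The zeros of $s\mapsto u(\tau_sF)$ are simple. Therefore both $(F,s)\mapsto F$ and $(F,s)\mapsto\tau_sF$ are local homeomorphisms from $\mathcal G$ to $\Sigma$, and $\mathcal G$ is zero-dimensional too. The next proposition provides a cross-section for a locally compact flow.

\begin{proposition}\label{section}
There is a compact set $\Sigma_\infty\subseteq\Sigma$ with the following properties.
\begin{itemize}
\item[i)] $K\subseteq\tau_{[-R,0]}\Sigma_\infty$ for some $R>0$.
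\item[ii)] If $F_n\to F$ in $\Sigma_\infty$ and $\tau_sF\in\Sigma_\infty$, there are $t_n\to s$ with $\tau_{t_n}F_n\in\Sigma_\infty$ for large $n$.
\item[iii)] For every $i$ there is $k_i\geq i$ with $p_{k_i}=p_i$ and $|\langle r_{k_i},\cdot\rangle|\leq1/i$ on $\tau_{[-i,i]}\Sigma_\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
By Proposition \ref{admissible}, $u$ is unbounded above and below along the forward orbit of each admissible $F\in Y$. By compactness there is $R$ such that $K_1=\Sigma\cap\tau_{[0,R]}K$ satisfies $K\subseteq\tau_{[-R,0]}K_1$.

Let $i\in\N$, and let $K_i$ be a compact subset of $\Sigma\cap\tau_IK$ for some compact interval $I$. Then $K_i$ has a neighborhood $O_i$ in $\Sigma$ with these properties:
\begin{itemize}
\item[a)] All points of $O_i$ have distance less than $2^{-i}$ from $K_i$.
\item[b)] For some $k_i\geq i$ with $p_{k_i}=p_i$ we have $|\langle r_{k_i},\cdot\rangle|<1/i$ on $\tau_{[-i,i]}O_i$.
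\item[c)] There is $b_i$ such that for each $F\in O_i$ at most $b_i$ numbers can be reached from $0$ by steps of length at most $i+1$ within $\{s;\,\tau_sF\in O_i\}$.
\end{itemize}
Property b) follows from Proposition \ref{orbit}. For c), choose $c$ with $|u|<c$ on $\tau_{[-i-1,i+1]}K_i$, and then $\ell$ with $\max_{0\leq s\leq\ell}|u(\tau_sF)|>c$ for all $F\in K_i$. Both properties persist on a neighborhood $O_i$. On the convex hull of the reachable numbers we have $|u(\tau_sF)|<c$. So this hull contains no interval $[s,s+\ell]$ with $s$ reachable, and it lies in $[-\ell,\ell]$. Finally, the zeros of $u(\tau_sF)$ are simple, so their number in $[-\ell,\ell]$ is bounded for $F$ near $K_i$.

We construct increasing sets $K_i$ of this kind and decreasing clopen subsets $W_i$ of $\Sigma$ with $K_i\subseteq W_i\subseteq O_i$. Take any such $W_1$, and suppose that $K_i,W_i$ are given. Choose a clopen $\Gamma_i\subseteq\mathcal G$ which contains $\{|s|\leq i\}$ and is contained in $\{|s|<i+1\}$. For $A\subseteq W_i$ put
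$$\Theta(A)=W_i\cap\{\tau_sF;\ F\in A,\ (F,s)\in\Gamma_i\}\supseteq A,\qquad A^*=\Theta^{b_i}(A).$$
By c), $\Theta(A^*)=A^*$. The operation $\Theta$ preserves openness, by the two local homeomorphisms. Since $\Gamma_i$ is closed and $s$ is bounded on it, $\Theta$ also preserves closedness and compactness, and it is upper semicontinuous. Put $K_{i+1}=K_i^*$. As $K_{i+1}^*=K_{i+1}$, there is a clopen $V$ with $K_{i+1}\subseteq V\subseteq W_i$ and $V^*\subseteq O_{i+1}$. Put $W_{i+1}=V^*$. Then
\begin{equation}\label{saturated}
F\in W_{i+1},\quad|s|\leq i,\quad\tau_sF\in W_i\quad\Longrightarrow\quad\tau_sF\in W_{i+1}.
\end{equation}

The set $\Sigma_\infty=\bigcap_iW_i$ is closed and, by a), totally bounded. So it is compact. It contains $K_1$, which gives i), and b) gives iii). In the situation of ii) fix $i>|s|$. Since $W_i$ is open in $\Sigma$, there are $t_n\to s$ with $|t_n|\leq i$ and $\tau_{t_n}F_n\in W_i$ for large $n$. Repeated use of \eqref{saturated} yields $\tau_{t_n}F_n\in\Sigma_\infty$.
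\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Give $\tilde\Omega=\tau_\R\Sigma_\infty$ the quotient topology of the map $\R\times\Sigma_\infty\to\tilde\Omega$, $(s,F)\mapsto\tau_sF$. This topology is finer than that of $Y$, hence Hausdorff. By Proposition \ref{section} ii) saturations of open sets are open, so the quotient map is open. Therefore $\tilde\Omega$ is locally compact and second countable, and each of its compact subsets lies in some $\tau_{[-i,i]}\Sigma_\infty$. The maps $\tau_s$ are homeomorphisms of $\tilde\Omega$, and the orbit maps are continuous.

Let $\Omega$ be the closure in $\tilde\Omega$ of the orbit $\tau_\R H$. It is connected, and it is not compact because $u$ is unbounded on it. Put
$$\psi=\tau_1,\qquad w(F)=F(1).$$
The compact set $\Omega\cap\tau_{[-R,0]}\Sigma_\infty$ contains $\tau_{5n_m}H$ and $\psi^m(\tau_{5n_m}H)$ for every $m$. So $\psi$ is not run-away.

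Let $E$ be the closure in $\Hol(\C)\times C(\Omega)$ of the set of pairs $e_k=(p_kH,\langle p_k,\cdot\rangle)$. It is a Fr\'echet space. Since $w(F)\langle p,\psi(F)\rangle=\langle\delta_1p,F\rangle$, the operator $T(h,f)=(h(\cdot+1),C_{w,\psi}f)$ maps $E$ into itself. Moreover
$$T^{n_{k_i}}(H,1)-e_i=(r_{k_i}H,\langle r_{k_i},\cdot\rangle)\longrightarrow0$$
by Proposition \ref{section} iii). Each $e_i$ is repeated infinitely often, so $(H,1)$ is a hypercyclic vector for $T$.

For open $X\subseteq\Omega$ let $\mathscr E(X)$ be the space of continuous maps $\Phi:X\to E$ which are constant on every orbit segment contained in $X$. With the compact-open topology these spaces form a sheaf of Fr\'echet spaces. Define $\hat\Phi\in C(X)$ by $\hat\Phi(F)=f(F)$, where $\Phi(F)=(h,f)$.

The map $\Phi\mapsto\hat\Phi$ is injective. Indeed, all $(h,f)\in E$ satisfy $f(\tau_sH)=h(s)/H(s)$. Let $\hat\Phi=0$, and let $(h,f)$ be the value of $\Phi$ at a point of $X\cap\tau_\R H$. Then $h$ vanishes on an interval, so $h=0$, and $f=0$ since the orbit of $H$ is dense. Thus $\Phi$ vanishes on a dense subset of $X$, and $\Phi=0$.

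Consequently $\F(X)=\{\hat\Phi;\,\Phi\in\mathscr E(X)\}$, with the topology of $\mathscr E(X)$, is a sheaf of Fr\'echet spaces with continuous point evaluations. It satisfies $(\F1)$. It satisfies $(\F2)$ and $(\F3)$ because $\F(\Omega)$ contains the constants and the functions $F\mapsto F(z)$, $z\in\Q+i\Q$. The operator $C_{w,\psi}$ corresponds to $\Phi\mapsto T\circ\Phi\circ\psi$, so it acts locally. Finally, since $\Omega$ has a dense orbit, $\mathscr E(\Omega)$ consists of the constant maps. Hence $C_{w,\psi}$ on $\F(\Omega)$ is conjugate to $T$.
\end{proof}

\section{Kernels of elliptic differential operators}\label{elliptic}

Let $d\geq2$ and let $P\in\C[X_1,\dots,X_d]$ be elliptic of degree $q\geq1$, with principal part $P_q$. For open $X\subseteq\R^d$ let $C_P^\infty(X)=\{f\in C^\infty(X);\,P(\partial)f=0\}$. We write $S^d=\R^d\cup\{\infty\}$ and $Z=S^d\setminus X$, and we use the spherical distance.

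By ellipticity the group
$$G=\{A\in GL_d(\R);\ |P_q(A^t\xi)|=|P_q(\xi)|\text{ for all }\xi\in\R^d\}$$
is compact. After a real linear change of variables we assume $G\subseteq O(d)$. If $d=2$ and $P_q$ is a power of a linear form, we choose the variables so that $P_q(\partial)$ is a multiple of $\db^q$. If in this case $P(\partial)$ is a polynomial in $\db$, we say that $P$ is of \emph{Cauchy-Riemann type}.

An \emph{attracting puncture} of $\psi:X\to X$ is an isolated point $a$ of $Z$ such that $\psi^n\to a$ uniformly on a punctured neighborhood of $a$. For $d=2$ the \emph{index} of a zero-free $w$ at $a$ is its winding number along a small circle about $a$. The circle is oriented positively in the coordinate $z-a$, or $1/z$ if $a=\infty$.

\begin{theorem}\label{main}
Let $X\subseteq\R^d$ be a domain, and let $w$ and $\psi$ be smooth such that $C_{w,\psi}$ maps $C_P^\infty(X)$ into itself. The following are equivalent.
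\begin{itemize}
\item[i)] $C_{w,\psi}$ is mixing.
\item[ii)] $C_{w,\psi}$ is weakly mixing.
\item[iii)] $C_{w,\psi}$ is hypercyclic.
\item[iv)] The following three conditions hold.
\begin{itemize}
\item[a)] $w$ and $\det J\psi$ have no zeros, and $\psi$ is injective and run-away.
\item[b)] $X\setminus\psi(X)$ has no compact component.
\item[c)] If $\psi$ has an attracting puncture, then $P$ is of Cauchy-Riemann type and $w$ has positive index there.
\end{itemize}
\end{itemize}
\end{theorem}

Condition b) plays the role of the convexity condition of \cite{GM}. Call an open $Y\subseteq X$ \emph{Runge} if the restrictions of $C_P^\infty(X)$ are dense in $C_P^\infty(Y)$. The Lax-Malgrange theorem \cite{Lax,Mal} says that this holds if and only if $X\setminus Y$ has no compact component. Equivalently, every component of $S^d\setminus Y$ meets $Z$.

In the next four propositions the hypotheses of Theorem \ref{main} are in force, and $T=C_{w,\psi}$. Conformal maps and M\"obius maps may reverse orientation.

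\begin{proposition}\label{conformal}
There is $c\in C^\infty(X)$ such that for all smooth $f$ on open subsets of $X$
\begin{equation}\label{intertwine}
P(\partial)\big(w\cdot(f\circ\psi)\big)=c\cdot(P(\partial)f)\circ\psi.
\end{equation}
In particular $T$ acts locally. If a) holds, then $c$ has no zeros, $\psi$ is conformal, and $f\mapsto w\cdot(f\circ\psi)$ is an isomorphism from $C_P^\infty(\psi(Y))$ onto $C_P^\infty(Y)$ for each open $Y\subseteq X$. If in addition $P_q(\partial)$ is a multiple of $\db^q$, then $\psi$ is holomorphic.
\end{proposition}

\begin{proof}
At $x$ the left side of \eqref{intertwine} equals $(Q_x(\partial)f)(\psi(x))$, where $Q_x$ has degree at most $q$ and depends smoothly on $x$. The coefficient of $\xi_d^q$ in $P$ is non-zero, so we can define $c(x)$ by requiring that $R=Q_x-c(x)P$ has degree less than $q$ in $\xi_d$. For $f\in C_P^\infty(\R^d)$ the function $R(\partial)f$ vanishes at $\psi(x)$, hence everywhere by translation invariance. Apply this to $f(y)=e^{\xi'\cdot y'}g(y_d)$ with $P(\xi',d/dt)g=0$. The operator $R(\xi',d/dt)$ has order less than $q$ and annihilates a $q$-dimensional space. So $R=0$, which proves \eqref{intertwine}.

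The terms of order $q$ give
\begin{equation}\label{top}
w\,P_q(J\psi^t\xi)=c\,P_q(\xi).
\end{equation}
Under a) it follows that $c\neq0$ and $|w/c|^{1/q}J\psi\in G\subseteq O(d)$. The assertion on isomorphisms now follows from \eqref{intertwine}. For the last assertion insert $\xi=(1,i)$ in \eqref{top}.
\end{proof}

Consequently, under a), condition b) holds if and only if $T$ has dense range. In that case $\psi^n(Y)$ is Runge whenever $Y$ is.

\begin{proposition}\label{dichotomy}
Assume a) and b).
\begin{itemize}
\item[i)] If $\psi$ has no attracting puncture, then $T$ is mixing.
\item[ii)] If $a$ is an attracting puncture, then $Z\neq\{a\}$, and $\psi$ extends to an injective conformal self-map of $D=X\cup\{a\}$ which fixes $a$. Its derivative at $a$ has norm less than $1$, and $\psi^n\to a$ locally uniformly on $D$.
\end{itemize}
\end{proposition}

\begin{proof}
We first show that every subsequence of $(\psi^n)$ has a subsequence which converges locally uniformly to a constant in $Z$. In particular $\psi$ is strong run-away.

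If $d\geq3$, then $\psi$ is a M\"obius map by Liouville's theorem. This is also true if $d=2$ and $Z$ has at most two points, because an injective conformal map extends across isolated singularities as a map into $S^2$. Suppose that this M\"obius map is elliptic. Then the closure $\Gamma$ of $\{\psi^{-n};\,n\in\N\}$ is a compact group. It preserves $Z$, since $\psi^{-1}(Z)\subseteq Z$. So $\Gamma x$ is a compact $\psi$-invariant subset of $X$ for $x\in X$, which contradicts a). Hence $\psi$ is parabolic or loxodromic. It has fixed points $a,b$, possibly equal, with $\psi^n\to a$ locally uniformly off $b$, and both lie in $Z$ by a).

In the remaining case $X$ is a hyperbolic plane domain. The holomorphic map $\psi^2$ has no relatively compact orbit. By the classification in \cite[Theorem 5.2]{Mil} it is strong run-away, and hence so is $\psi$. By Montel's theorem the iterates form a normal family. The limit functions take values in $\partial X$, so they are constant.

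Next suppose that a limit constant $a$ is isolated in $Z$. Then $\psi$ extends injectively and conformally to $D$, and $\psi(a)=a$ since $\psi$ commutes with its iterates. If the subsequence converges uniformly near $a$, then the derivative at $a$ has norm less than $1$ by the Schwarz lemma, which also holds for M\"obius maps of balls. In that case $a$ is an attracting puncture. Moreover $D\neq S^d$, since otherwise $\psi$ would be loxodromic with its second fixed point in $X$. If $a$ is an attracting puncture, every limit constant equals $a$. This proves ii).

For i), let $Y=\{x;\,\dist(x,Z)>r\}$ with small $r>0$. These sets exhaust $X$. They are Runge, since their complements are unions of balls centered in $Z$. We claim that $Y\cup\psi^n(Y)$ is Runge for all large $n$.

Otherwise there is a subsequence along which $\psi^n\to a\in Z$ and $S^d\setminus(Y\cup\psi^n(Y))$ has a component $M_n$ disjoint from $Z$. This component meets $\overline Y$. If it did not, it would lie in a clopen subset of $S^d\setminus(Y\cup\psi^n(Y))$ disjoint from $\overline Y\cup Z$. That set would be clopen in $S^d\setminus\psi^n(Y)$, although $\psi^n(Y)$ is Runge. In the same way $M_n$ meets $\psi^n(\overline Y)$.

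Let $B$ be a closed ball about $a$ disjoint from $\overline Y$. For large $n$ in the subsequence take open balls $B_n\subseteq B$ about $a$ which contain $\psi^n(\overline Y)$ and whose radii tend to $0$. The shell $B\setminus B_n$ is connected, misses $Y\cup\psi^n(Y)$, and meets $M_n$. So it lies in $M_n$. Thus $a$ is isolated in $Z$, and $\psi$ extends to $D\supseteq B$. The path-connected set $\psi^n(B)$ contains $a$ and misses $\psi^n(Y)$. If it left $B_n$, it would contain a path in $\overline{B_n}$ from $a$ to the shell, and then $a\in M_n$, which is false. Hence $\psi^n(B)\subseteq B_n$, and $a$ is an attracting puncture. This contradiction proves the claim.

We conclude as in \cite[Proposition 3.7]{Kal}. Let $f,g\in C_P^\infty(X)$ and let $n$ be large. The function equal to $f$ on $Y$ and to $(g/w_n)\circ\psi^{-n}$ on the disjoint set $\psi^n(Y)$ is a zero solution. Approximating it, we get $h\in C_P^\infty(X)$ with $h$ and $T^nh$ arbitrarily close to $f$ and $g$ in $C_P^\infty(Y)$.
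\end{proof}

\begin{proposition}\label{obstruction}
Assume a) and b), and let $a$ be an attracting puncture. If $P$ is not of Cauchy-Riemann type, then the transpose of $T$ has an eigenvector.
\end{proposition}

\begin{proof}
\emph{Step 1. The polynomials $\partial_1P_q,\dots,\partial_dP_q$ are linearly independent.} Otherwise $P_q$ is invariant under translation by $\C v$ for some $v=v_1+iv_2\neq0$. Then $P_q(v)=0$, so the real vectors $v_1,v_2$ are independent by ellipticity. If $d\geq3$, take a real $\eta$ outside their span and a root $t\in\C$ of $P_q(\eta+tv_1)$. Then $\eta+tv_1-i(\im t)v$ is a non-zero real zero of $P_q$, which is impossible.

If $d=2$, then $P_q$ is a power of a linear form, so $P_q(\partial)$ is a multiple of $\db^q$ and $\psi$ is holomorphic. Write $P(\partial)=\sum a_{jk}\partial_z^j\db^k$. By hypothesis some $a_{jk}$ with $j\geq1$ is non-zero. Choose one with $j+k$ maximal, and note that $j+k<q$. The coefficients of $\partial_z^j\db^kf$ and $\db^qf$ in \eqref{intertwine} give
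$$w\,(\psi')^j(\overline{\psi'})^k=c=w\,(\overline{\psi'})^q.$$
So $|\psi'|=1$ and $\psi$ is a euclidean motion, which has no attracting fixed point in $S^2$.

\emph{Step 2. An eigenfunction for the transposed equation.} Insert $f(y)=e^{\xi\cdot y}$ in \eqref{intertwine} and compare the terms of degree $q-1$ in $\xi$. In view of \eqref{top}, this expresses $(\nabla P_q)(J\psi^t\xi)\cdot\nabla w/w$ as a polynomial in $\xi$ and the first and second derivatives of $\psi$. By Step 1,
\begin{equation}\label{logw}
\nabla w/w=\Xi(J\psi,D^2\psi),
\end{equation}
where $\Xi$ is smooth wherever its first argument is invertible. Put $\tilde w=|\det J\psi|/c$. Transposing \eqref{intertwine} and changing variables gives
\begin{equation}\label{transposed}
w\,P(-\partial)\big(\tilde w\cdot(g\circ\psi)\big)=|\det J\psi|\cdot(P(-\partial)g)\circ\psi
\end{equation}
for smooth $g$. We claim that there are a zero $\xi_0$ of $P$ and $\lambda\neq0$ such that $v_0(x)=e^{-\xi_0\cdot x}$ satisfies
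\begin{equation}\label{rho}
\rho:=\tilde w\cdot(v_0\circ\psi)/v_0=\lambda+O(\dist(x,a))\qquad(x\to a).
\end{equation}
If $a\neq\infty$, then by \eqref{logw} the closed form $dw/w$ extends smoothly across $a$. So $w$ and $c$ extend smoothly without zeros, and any zero $\xi_0$ will do.

If $a=\infty$, then $\psi(x)=Ax+b+r(x)$, where $A$ is an orthogonal matrix times a number greater than $1$ and $\partial^\alpha r=O(|x|^{-1-|\alpha|})$. By \eqref{logw}, $\nabla w/w=\zeta+O(|x|^{-2})$ for some $\zeta\in\C^d$, and all derivatives of $\nabla w/w$ tend to $0$. Insert $f(y)=e^{\xi\cdot y}$ in \eqref{intertwine}, divide by $we^{\xi\cdot\psi}$, and let $x\to\infty$. We obtain
$$P(A^t\xi+\zeta)=\kappa P(\xi),\qquad\kappa=\lim c/w,\qquad|\kappa|=\|A\|^q>1.$$
So the solution $\xi_0$ of $A^t\xi_0+\zeta=\xi_0$ is a zero of $P$. The logarithmic gradient of $we^{\xi_0\cdot(\psi(x)-x)}$ is $O(|x|^{-2})$. Integration along rays and circles shows that this function is a non-zero constant plus $O(|x|^{-1})$. The same is true of $|\det J\psi|\,w/c$, and \eqref{rho} follows.

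Let $B\subseteq D$ be a small open ball about $a$ on which $\psi$ contracts the distance to $a$ by a factor less than $1$. By \eqref{rho} the product
$$v=v_0\prod_{j\geq0}(\rho\circ\psi^j)/\lambda$$
converges locally uniformly on $B\setminus\{a\}$ and has no zeros. The partial products are $\lambda^{-n}C_{\tilde w,\psi}^nv_0$. Hence $P(-\partial)v=0$ by \eqref{transposed}, and $\tilde w\cdot(v\circ\psi)=\lambda v$.

\emph{Step 3. The eigenvector.} Let $\chi$ be smooth, compactly supported in $B$, and equal to $1$ near $a$. Then $P(-\partial)(\chi v)$ is a test function on $X$. The functional
$$\Lambda(f)=\int_Xf\,P(-\partial)(\chi v)\,dx,\qquad f\in C_P^\infty(X),$$
does not depend on $\chi$. Take $\chi$ supported in $\psi(B)$, so that $\chi\circ\psi$ is also an allowed cut-off. By \eqref{transposed},
$$\lambda\Lambda(Tf)=\int_X(f\circ\psi)\,w\,P(-\partial)\big(\tilde w\cdot((\chi v)\circ\psi)\big)\,dx=\Lambda(f).$$
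Suppose that $\Lambda=0$. The elliptic operator $P(\partial)$ is surjective on $C^\infty(X)$ \cite{Mal}. So $P(-\partial)(\chi v)=P(-\partial)g$ for a distribution $g$ with compact support in $X$. Then $\chi v-g$ is real analytic on $X$. It vanishes near the boundary points of $D$, which exist since $Z\neq\{a\}$. So $\chi v=g$ on $X$. This is absurd, as $v$ has no zeros near $a$.
\end{proof}

For $q=1$ the next proposition is the situation of \cite{GP}. The simplification of a weight in a Koenigs coordinate is a known device, see for instance \cite{CO}.

\begin{proposition}\label{CR}
Assume a) and b), let $a$ be an attracting puncture, and let $P$ be of Cauchy-Riemann type. Let $\nu$ be the index of $w$ at $a$. Then $T$ is mixing if $\nu>0$, and $T$ is not hypercyclic if $\nu\leq0$.
\end{proposition}

\begin{proof}
Write $P(\partial)=Q(\db)$. Let $g=(g_1,\dots,g_q)^t$ be a fundamental system of entire solutions of $Q(d/d\zeta)g_j=0$. Its Wronskian has the form $W(\zeta)=e^{\alpha+\beta\zeta}$. By variation of constants, $h\mapsto h(z)g(\bar z)$ is an isomorphism from the space $\Hol(X)^q$ of row vectors onto $C_P^\infty(X)$. So there is a holomorphic matrix function $M$ with
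$$w(z)\,g(\overline{\psi(z)})=M(z)g(\bar z),$$
and $T$ corresponds to $h\mapsto(h\circ\psi)M$. Taking Wronskians with respect to $\db$ gives
$$w^q\,(\overline{\psi'})^{q(q-1)/2}\,W(\bar\psi)=\det M\cdot W(\bar z).$$
Since $\psi'$ has a finite non-zero limit at $a$, the function $\det M$ is zero-free of index $q\nu$.

The vector $M(z)g(\bar y)\wedge g(\overline{\psi(y)})$ is holomorphic in $z$ and antiholomorphic in $y$. It vanishes for $z=y$, hence on $X\times X$. Thus, with $A=M(z_0)$ for a fixed $z_0$, every $g(\bar y)$ is an eigenvector of $A^{-1}M(z)$. The eigenvalue is continuous in $y$, hence independent of $y$, and the vectors $g(\bar y)$ span $\C^q$. So $M=sA$ with a zero-free holomorphic function $s$ of index $\nu$.

By Koenigs' theorem and Proposition \ref{dichotomy} ii) there is an injective holomorphic $\sigma:D\to\C$ with $\sigma(a)=0$ and $\sigma\circ\psi=\mu\sigma$, where $0<|\mu|<1$. The domain $D'=\sigma(D)$ is simply connected. Indeed, let $I$ be a bounded Jordan domain with $\partial I\subseteq D'$, and take $n$ with $\mu^n\overline I\subseteq D'$. Then $\mu^n(I\setminus D')$ is compact and relatively open in $D'\setminus\mu^nD'=\sigma(X\setminus\psi^n(X))$. It is empty because $\psi^n(X)$ is Runge.

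In the coordinate $t=\sigma(z)$ we can therefore write $s=t^\nu e^{F_++F_-}$, after absorbing a constant in $A$. Here $F_+\in\Hol(D')$ vanishes at $0$, and $F_-\in\Hol(S^2\setminus\{0\})$ vanishes at $\infty$. The function
$$F(t)=\sum_{j\geq0}F_+(\mu^jt)-\sum_{j\geq1}F_-(\mu^{-j}t)$$
satisfies $F(t)-F(\mu t)=F_+(t)+F_-(t)$. Multiplication by $e^F$ thus conjugates $T$ to the operator $Rh(t)=t^\nu h(\mu t)A$ on $\Hol(D'\setminus\{0\})^q$. Laurent polynomials are dense in this space by Runge's theorem. On them $R$ is bijective, and
$$R^n(t^lb)=\mu^{ln+\nu n(n-1)/2}\,t^{l+\nu n}\,bA^n\qquad(b\in\C^q,\ l,n\in\Z).$$

If $\nu>0$, this tends to $0$ as $n\to\pm\infty$. For Laurent polynomials $h_1,h_2$ we get $h_1+R^{-n}h_2\to h_1$ and $R^n(h_1+R^{-n}h_2)\to h_2$, so $R$ is mixing. If $\nu=0$, the components of the constant Laurent coefficient span a finite-dimensional invariant subspace of the transpose. If $\nu<0$ and $h\neq0$, apply the formula to a non-zero Laurent coefficient of $h$. Cauchy's estimate shows that the maximum of $|R^nh|$ on a fixed small circle tends to infinity. In the last two cases $R$ is not hypercyclic.
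\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implications i)$\Rightarrow$ii)$\Rightarrow$iii) hold on every separable Fr\'echet space. Assume iii). By \cite[Propositions 6.1 and 3.4]{Kal}, the sheaf $C_P^\infty$ satisfies $(\F1)$--$(\F3)$, the functions $w$ and $\det J\psi$ have no zeros, and $\psi$ is injective. Corollary \ref{sheaves} completes a). Condition b) holds since $T$ has dense range, and c) follows from Propositions \ref{obstruction} and \ref{CR}. Finally, iv) implies i) by Propositions \ref{dichotomy} i) and \ref{CR}.
\end{proof}

Connectedness is not needed for the equivalence of the three dynamical properties.

\begin{corollary}\label{open}
Let $X\subseteq\R^d$ be any non-empty open set, and let $w,\psi$ be smooth such that $T=C_{w,\psi}$ maps $C_P^\infty(X)$ into itself. The following are equivalent.
\begin{itemize}
\item[i)] $T$ is mixing.
\item[ii)] $T$ is hypercyclic.
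\item[iii)] $w$ and $\det J\psi$ have no zeros, $\psi$ is injective, and $X\setminus\psi(X)$ has no compact component. Whenever $X_0$ is a component of $X$ and $\psi^p(X_0)\subseteq X_0$, $p\in\N$, the pair $(w_p,\psi^p)$ satisfies Theorem \ref{main} iv) on $X_0$.
\end{itemize}
\end{corollary}

\begin{proof}
The space $C_P^\infty(X)$ is the product of the corresponding spaces over the components. Connectedness and the run-away property were not used in the proof of Proposition \ref{conformal}. So, as before, the first sentence of iii) follows from ii) and implies that $T$ has dense range. If $T$ is hypercyclic, so is $T^p$ by Ansari's theorem (see \cite{GEP}), and so is the operator induced by $T^p$ on $C_P^\infty(X_0)$. Thus i)$\Rightarrow$ii)$\Rightarrow$iii).

Assume iii). Let $U,V$ be non-empty open product sets which impose conditions only on a finite family $\mathcal X$ of components. The map $\psi$ acts on the set of components. Choose $n_1$ and $p$ such that for $n\geq n_1$ each member of $\psi^n(\mathcal X)$ either is fixed by $\psi^p$ or has a forward orbit of non-periodic components outside $\mathcal X$. Fix $n\in[n_1,n_1+p)$. The set $T^{-n}(V)$ contains a non-empty open product set $V'$ with conditions only on $\psi^n(\mathcal X)$.

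For each $k$ there is $h$ with $T^{kp}h\in V'$, by density of the range. On the periodic members of $\psi^n(\mathcal X)$ the operator $T^p$ is mixing by Theorem \ref{main}. For large $k$ we can therefore redefine $h$ on them so that there $h$ meets the conditions of $U$ and $T^{kp}h$ those of $V'$. On the remaining members of $\mathcal X$ we can change $h$ freely without affecting $T^{kp}h\in V'$. So $T^{n+kp}(U)\cap V\neq\emptyset$ for all large $k$, and i) follows.
\end{proof}

In the setting of \cite[Theorem 6.2]{Kal} the conditions simplify.

\begin{corollary}\label{cell}
In Theorem \ref{main} let $X$ be homeomorphic to $\R^d$. Then i)--iii) hold if and only if $w$ and $\det J\psi$ have no zeros and $\psi$ is injective without periodic points.
\end{corollary}

\begin{proof}
The conditions are necessary by a). Assume that they hold. By Alexander duality $Z$ and $S^d\setminus\psi(X)$ are connected. This gives b), and once a) is known it excludes attracting punctures by Proposition \ref{dichotomy} ii).

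It remains to see that $\psi$, which is conformal by \eqref{top}, is run-away. For $d=2$, either $X=\C$ and $\psi^2$ is a non-trivial translation, or we apply the Riemann mapping theorem and the Denjoy-Wolff theorem to $\psi^2$. For $d\geq3$ we only have to exclude that the M\"obius map $\psi$ is elliptic. In that case the group $\Gamma$ from the proof of Proposition \ref{dichotomy} preserves $X$, and its identity component is a torus containing a power of $\psi$. A torus acting with finitely many orbit types on a contractible manifold has a fixed point \cite[Chapters III and IV]{Bre}. So $\psi$ would have a periodic point.
\end{proof}

We close with the eigenspaces of the Laplace operator, the subject of the second part of \cite[Problem 6.9]{Kal}.

\begin{corollary}
Let $P(\partial)=\Delta-\lambda$ with $\lambda\in\C$, let $X\subseteq\R^d$ be a domain, and let $w,\psi$ be smooth. Then $C_{w,\psi}$ is a well-defined hypercyclic operator on $C_P^\infty(X)$ if and only if $X\setminus\psi(X)$ has no compact component and one of the following holds.
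\begin{itemize}
\item[i)] $\lambda=0$, the map $\psi$ is injective, conformal, and run-away without an attracting puncture, and $w$ is a non-zero multiple of $|\nabla\psi_1|^{(d-2)/2}$.
\item[ii)] $\lambda\neq0$, $\psi(x)=Ax+b$ with $A\in O(d)$ and $b\notin(I-A)\R^d$, and $w$ is a non-zero constant.
\end{itemize}
Every such operator is mixing.
\end{corollary}

\begin{proof}
We may assume that $w$ and $\det J\psi$ have no zeros. By \cite[Proposition 6.6]{Kal} the operator is well-defined if and only if $\psi$ is conformal and
$$w\Delta\psi_j+2\nabla w\cdot\nabla\psi_j=0\quad(1\leq j\leq d),\qquad\Delta w=\lambda w\,(1-|\nabla\psi_1|^2).$$
The first equations determine $w$ up to a constant factor. By the classical invariance of harmonic functions under Kelvin transforms, $|\nabla\psi_1|^{(d-2)/2}$ solves them and is harmonic. So the last equation says that $\lambda=0$ or $\psi$ is a euclidean isometry. An isometry has no attracting puncture. It is run-away on $X$ exactly when it is not elliptic, that is, when it has no fixed point in $\R^d$. Since $P$ is not of Cauchy-Riemann type, Theorem \ref{main} gives the result.
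\end{proof}

\end{document}
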